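# Ratios of Quark Masses in Duality Theories with Any Number of Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleaver and Tanaka asked which bare quark mass ratios leave a singularity of $\mathcal N=2$ $SU(2)$ QCD at its equal mass position. We treat this question analytically for $SU(N_c)$. If the point need only remain singular, every ratio of positive masses occurs for $2\le N_f\le 2N_c-2$, and large ratios occur at weak coupling. If the whole $\mathcal N=1$ vacuum must survive, arbitrarily large ratios of complex masses occur whenever $N_f=N_c$. For three quarks in a surviving vacuum we classify the hierarchies $|m_a|\gg|m_b|\gg|m_c|$. They are unconstrained for two colors and impossible for four or more. For three colors they exist and are necessarily geometric: $m_b^2/(m_am_c)$ approaches a finite set of explicit nonzero constants.

## 1. $\mathcal N=2$ $SU(N_c)$ QCD with Unequal Bare Masses

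The Coulomb branch of $\mathcal N=2$ QCD is described by a family of curves, which degenerate where charged states become massless [1,2]. For $N\equiv N_c$ colors and $F\equiv N_f\le 2N-2$ flavors we use

$$y^2=Y(x)=P(x)^2-4\Lambda^{2N-F}B(x),\qquad P=x^N-\sum_{k=2}^Nu_kx^{N-k},\qquad B=\prod_{i=1}^F(x+m_i). \tag{1.1}$$

The $u_k$ are our coordinates. For $F\le N$ they agree with the usual order parameters up to a mass independent shift. For $F>N$ this choice is a convention.

A point is *singular* if $Y$ has a multiple root. It is *maximal* if

$$Y=H^2Q,\qquad \deg H=N-1,\qquad \deg Q=2, \tag{1.2}$$

with $H$ and $Q$ monic. The maximal points become $\mathcal N=1$ vacua when the adjoint field is given a mass.

Let $m$ be a geometric mean of the masses, $m^F=\prod m_i\ne0$. A *reference point* is a maximal point of the theory in which all masses equal $m$. The boundary constraint of Cleaver and Tanaka [3] requires that a reference point of the $SU(2)$ theory remain singular for the unequal masses. For two flavors they obtained arbitrarily large ratios at strong coupling. For three flavors they solved the constraint numerically for selected ratios. They proposed three colors as the next step, with the aim of reaching $\mathcal N=1$.

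For $N>2$ the constraint has two versions, since the reference point may remain singular or remain maximal. In this letter we treat both. We write $a\asymp b$ when $|a/b|$ is bounded above and below by positive constants.

**Theorem 1.** *Let $2\le F\le2N-2$ and $\Lambda>0$. For every ratio of positive masses there is a scale $m>0$ at which a reference point remains singular. When $m/m_{\min}$ is large, the point can be chosen at weak coupling, with*

$$u_2\asymp\Lambda^2\,(m/m_{\min})^{2F/(2N-F)}. \tag{1.3}$$

*The implied constants depend only on $N$.*

**Theorem 2.** *For every $N=F\ge2$ there are complex masses with arbitrarily large $|m_{\max}/m_{\min}|$ for which a reference point remains maximal.*

For $F=3$, a *three step hierarchy* is a sequence of complex masses with $m_b/m_a\to0$ and $m_c/m_b\to0$, for each of which a reference point remains maximal. Put $\kappa=m_b^2/(m_am_c)=(m_b/m)^3$.

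**Theorem 3.** *Let $F=3$.*

*(i) For $N=2$, with the curve used in [3], every ratio of positive masses $m_a\ge m_b\ge m_c$ with $m_a/m_c\ge18$ occurs at some $m>0$.*

*(ii) For $N=3$, three step hierarchies exist. Each has a subsequence of one of the following two types, and every listed limit is attained.*

- *Strong coupling: $m/\Lambda\to0$, $(m_a,m_b,m_c)\asymp(\Lambda,\,m,\,m^2/\Lambda)$, and*
$$\kappa\to\frac{8}{(1\pm\sqrt\eta)^3},\qquad\text{where }\ 3\eta^2-3\eta+32=0. \tag{1.4}$$
- *Weak coupling: $m/\Lambda\to\infty$, $(m_a,m_b,m_c)\asymp(m^4/\Lambda^3,\,m,\,\Lambda^3/m^2)$, and $\kappa\to\theta^3$ or $-\theta^3/8$, where*
$$\theta=\frac{4p(p^2-p+1)}{5p^2-5p+2},\qquad g(p)\equiv5p^5-5p^4-16p^3+32p^2-14p+2=0. \tag{1.5}$$

*(iii) For $N\ge4$ there is no three step hierarchy.*

## 2. The Two Color Models

Here we use the cubic curves $y^2=\Phi(x)$ of [1,3], with positive masses and $\Lambda>0$. Throughout the letter a subscript $0$ on a polynomial refers to equal masses.

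### Two quarks

With $t=\Lambda^2/8$,

$$\Phi=(x^2-t^2)(x-u)+2m^2tx-(m_a^2+m_b^2)t^2=\Phi_0-t^2(m_a-m_b)^2 .$$

Up to a linear change of $x$, this is the resolvent cubic of (1.1) with $u_2=u-t$ and $\Lambda^2$ replaced by $2t$.

At a reference point $\Phi_0=(x-x_1)^2(x-x_2)$, whose other critical value is $\frac4{27}(x_1-x_2)^3$. The constraint says that this value equals $t^2(m_a-m_b)^2$.

Put $z=m/\sqrt{2t}$. At $u_o=t(1+2z^2)$ we have $x_1-x_2=2t(1-z^2)$. At $u_\pm=t(-1\pm4z)$ we have $x_1-x_2=2t(\pm z-1)$. So $u_-$ gives no solution, and $\rho=m_a/m_b$ obeys

$$\frac{(\rho-1)^2}{\rho}=\frac{16(1-z^2)^3}{27z^2}\ \text{ at }u_o,\qquad \frac{(\rho-1)^2}{\rho}=\frac{16(z-1)^3}{27z^2}\ \text{ at }u_+ . \tag{2.1}$$

The right sides map $0<z<1$ and $z>1$, respectively, monotonically onto $(0,\infty)$. Thus every $\rho>1$ occurs exactly twice.

The first branch is the one found in [3]. On the second, $u_+\simeq27t\rho/4$ for large $\rho$. The conclusion of [3] that large two flavor ratios require strong coupling therefore holds only at $u_o$. This proves Theorem 1 for $N=2$.

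### Three quarks

Now $t=\Lambda/8$ and

$$\Phi=x^2(x-u)-t^2(x-u)^2-t^2(x-u)\sum_i m_i^2+2m^3tx-t^2\sum_{i<j}m_i^2m_j^2 .$$

The reference points are $u_o=m^2+mt$ and $u_\pm=\frac18\big[t^2-12mt\pm\sqrt{t(8m+t)^3}\big]$.

Fix $\rho_i=m_i/m$, not all equal to one. Then $A=\sum\rho_i^2-3$ and $A'=\sum\rho_i^{-2}-3$ are positive, and

$$\Phi=\Phi_0-t^2m^2\,[A(x-u)+m^2A'] .$$

The discriminant $\Delta$ of $\Phi$ is positive when there are three distinct real roots. We find its sign in three limits.

1. At $u_o$, with $\xi=x-mt$, we have $\Phi=\xi^3-(m-t)^2\xi^2-t^2m^2A\xi+t^2m^4(A-A')$. For large $m$, $\Delta$ has the sign of $A-A'=\prod(\rho_i^2-1)$ when this is nonzero.

2. At $u_\pm$ and large $m$, $\Phi_0\simeq x(x-u/2)^2$ with $u\simeq\pm\sqrt{8tm^3}$. Near the double root the perturbation is dominated by the negative constant $-t^2m^4A'$. Hence $\Delta>0$ at $u_+$ and $\Delta<0$ at $u_-$.

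3. For small $m$ put $u=tm\upsilon$ and $x=u+m^2\xi$. Then
$$\Phi/t^2m^4\to-\xi^2+\Big(\upsilon^2-\sum\rho_i^2\Big)\xi+2\upsilon-\sum\rho_i^{-2},$$
whose discriminant is $(\upsilon+\sum\rho_j)\prod_i(\upsilon+2\rho_i-\sum\rho_j)$. At $u_-$ we have $\upsilon\to-3$, so $\Delta>0$ if $m_a>m_b+m_c+3m$.

Suppose $m_b^2>m_am_c$, so that $A<A'$. The branches $u_o$ and $u_+$ meet at $m=t$, and $\Delta$ has opposite signs at their large $m$ ends. It therefore vanishes on one of them.

Suppose instead $m_b^2\le m_am_c$ and $m_a\ge18m_c$. Then $m_b+m_c+3m\le4\sqrt{m_am_c}+m_c<m_a$, so $\Delta$ changes sign along $u_-$. This proves Theorem 3(i).

The very weakly coupled solutions of [3] can also be derived. Let $m_b/m_c\to\infty$, so that $A/A'^2\to0$, and put $m=\gamma tA'^2$. At $u_+$,

$$\Phi(u_+\xi)/u_+^3\to\xi(\xi-\tfrac12)^2-(512\gamma)^{-1/2}.$$

The discriminant changes sign at $(512\gamma)^{-1/2}=1/54$, so there is a solution with

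$$m\simeq\tfrac{729}{128}\,t\,(m/m_c)^4,\qquad u_+\simeq\tfrac{19683}{512}\,t^2\,(m/m_c)^6 . \tag{2.2}$$

For the ratio $1:0.007:0.00002$ in Table I of [3], this gives $m_a\approx6.2\times10^{11}\Lambda$ and $u\approx1.8\times10^{14}\Lambda^2$. These are the values quoted in Appendix B of [3], where the last entry of the ratio is printed as $0.00003$.

## 3. The $N_c$ Color Model

From now on $\Lambda=1$.

### Reference points

Write $Y_0=H_0^2Q_0$ with $Q_0=(x-T)^2-4S$, and suppose $S\neq0$. Put $x=T+\zeta+S/\zeta$. Define $\alpha,\beta$ by $\alpha+\beta=T+m$ and $\alpha\beta=S$, so that $x+m=(\zeta+\alpha)(\zeta+\beta)/\zeta$.

The Laurent polynomials $w=\frac12[P+(\zeta-S/\zeta)H_0]$ and $\bar w(\zeta)=w(S/\zeta)$ satisfy $w+\bar w=P$ and $w\bar w=(x+m)^F$. Since $w\simeq\zeta^N$ at infinity, $w$ has order $N-F$ at $\zeta=0$. Hence, for some integer $0\le r\le F$,

$$w=\zeta^{N-F}(\zeta+\alpha)^{F-r}(\zeta+\beta)^r . \tag{3.1}$$

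The normalization of $w\bar w$ and the absence of $x^{N-1}$ in $P$ give

$$\alpha^{N-r}\beta^{N-F+r}=1,\qquad Nm=(N-F+r)\alpha+(N-r)\beta . \tag{3.2}$$

Conversely, (3.1) and (3.2) define a maximal point of the equal mass theory. Differentiating $P=w+\bar w$ gives

$$2(x+m)P'-FP=H_0C_0,\qquad C_0\equiv(x+m)\sqrt{Q_0}\,\frac{d}{dx}\log\frac{w}{\bar w}=(2N-F)(x-T)+2Nm . \tag{3.3}$$

Two limits of (3.1) will be needed. Let $R=\sqrt S$, and define the Chebyshev polynomial $D_n$ by $D_n(\zeta+\zeta^{-1})=\zeta^n+\zeta^{-n}$. If $r=0$ and $\alpha/\beta\to0$, then

$$R^{2N}\simeq m^F,\qquad T/R\to0,\qquad R/m\to0,\qquad P(Rx)/R^N\to D_N(x). \tag{3.4}$$

Suppose instead that one of $\alpha,\beta$ tends to infinity and dominates the other, and that its factor in (3.1) has exponent $j$ with $0<j<N$. Then

$$P(mx)/m^N\to P_j(x)\equiv(x+1)^j\Big(x-\frac j{N-j}\Big)^{N-j},\qquad \frac Tm\to\frac j{N-j}. \tag{3.5}$$

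### Proof of Theorem 1 for $N\ge3$

Fix positive ratios $m_i/m$, not all equal to one. Take $r=0$ and $\alpha,\beta>0$, and use $\tau=\alpha/\beta$ as parameter. Then $m>0$ for $0<\tau<\tau_*$, where $\tau_*=\infty$ if $F\le N$ and $\tau_*=N/(F-N)$ otherwise.

Jensen's inequality for $s\mapsto\log(x+e^s)$ gives

$$B>B_0\ \text{ for }x>0,\qquad 0<B<B_0\ \text{ for }-m_{\min}<x<0 . \tag{3.6}$$

Let $\nu(\tau)$ count the roots of $Y$ in $[-m_{\min},\infty)$. It is locally constant wherever $Y$ has no multiple root. Indeed, if $Y$ has a simple root at $-m_{\min}$, so does $B$. Then $B<0$ and $Y>0$ just to the left, and the root cannot leave the interval. It therefore suffices to show that $\nu$ changes.

Let $\tau$ be small and $m_{\min}\ge3R$. By (3.4), $Y_0$ has a real double root near $-2R\cos(\pi/N)<0$. There $Y=4(B_0-B)>0$. At the two neighboring zeros of $P$ we have $Y<0$. Also $Y(-m_{\min})\ge0$ and $Y(+\infty)>0$. Hence $\nu\ge4$.

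Near $\tau_*$ we show that $\nu\le2$.

- **$F<N$.** Eq. (3.5) holds with $j=F$, so the roots being counted lie near $T$. On the scale $R$ about $T$, $Y$ becomes proportional to $D_{N-F}^2-4G$, where $G=\lim B(T)/B_0(T)>1$. This accounts for all $2(N-F)$ roots near $T$. They are simple, and exactly two are real.

- **$F=N$.** Here $\alpha=1$, $m\to0$ and $Y\to(x^N-1)^2$. The only nonnegative root of the limit is the double root $x=1$.

- **$F>N$.** Again $m\to0$, and the cut $[T-2R,T+2R]$ lies in $x>0$. On the cut $Y_0\le0$, so $Y<0$ by (3.6). At $m=0$, $C_0$ vanishes only at $x=T$. So the ends of the cut are simple roots of $Y_0=(w-\bar w)^2$, and for $x>0$ outside the cut $|w/\bar w|$ moves monotonically away from $1$. At $x=0$ exactly one of $w,\bar w$ vanishes. Only the two ends contribute to $\nu$.

This proves existence for every ratio.

For (1.3), choose a small $\delta>0$ such that $D_N\ne0$ and $2D_N'/D_N<1/\delta$ on $[-\delta,0)$. Let $m/m_{\min}\to\infty$, and choose $\tau\to0$ so that $m_{\min}=\delta R$. Along any subsequence on which the $R/m_i$ converge,

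$$Y(Rx)/R^{2N}\to D_N^2-4b,\qquad b=\prod_i(1+c_ix),\qquad c_i\ge0,\quad\max c_i=1/\delta .$$

- On $(-\delta,0]$ we have $b'/b\ge1/\delta$. So $D_N^2/b$ decreases, and there is at most one root, which is simple.
- On $(0,2]$ we have $D_N^2\le4<4b$, so there is no root.
- For $x>2$ we have $2D_N'/D_N\ge2N/x>b'/b$, so there is one simple root.

Thus $\nu\le2$ at $m_{\min}=\delta R$, whereas $\nu\ge4$ at $m_{\min}=3R$. A solution lies between these values. For it, $R\asymp m_{\min}$, $R^{2N}\simeq m^F$ and $u_2\simeq NR^2$, which give (1.3). ∎

### Proof of Theorem 2

For $F=N$, fixing $P$ and $m$ fixes the coefficients of $x^{2N-1},\dots,x^N$ and $x^0$ in $Y$. The other coefficients determine the masses. Let $\Psi:\mathbb C^{N+1}\to\mathbb C^{N+1}$ send $(H,Q)$ to these $N+1$ coefficients of $H^2Q$.

If $\Psi=0$, then $H^2Q$ has at most $N$ distinct nonzero roots, and its first $N$ power sums vanish. By the Vandermonde determinant, all roots vanish. The weighted homogeneous map $\Psi$ is therefore finite and open, of degree

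$$\frac{N!\cdot2N}{(N-1)!\cdot2}=N^2 .$$

Take $r=0$, $\alpha=1$ and $m\to0$, so that $P\to x^N+1$. In the limiting fiber, $B=x^N$ means $H^2Q=(x^N-1)^2$. This has $N$ solutions, $Q=(x-\omega)^2$ with $\omega^N=1$.

Each of them has multiplicity one. For a vector in the kernel of $d\Psi$, the variation $H(2Q\,\delta H+H\,\delta Q)$ has degree at most $N-1$ and vanishes at $x=0$. Since $H(0)\neq0$, the variation is zero. As $H$ and $Q$ are coprime, $\delta H=\delta Q=0$.

Because $N^2>N$, the fiber contains a point with $B\ne x^N$. By openness it persists for small $m\ne0$. One mass then stays away from zero while the product $m^N$ tends to zero. ∎

The parametrization (3.1) is not new. It is a form of the Chebyshev solution of Douglas and Shenker [4] and its extension to matter by Demasure and Janik [5]. The integer $r$ labels the vacua of [6], and the equal mass vacua have recently been studied in [7]. Those works describe the vacua at given masses, whereas we ask when two mass spectra share a vacuum.

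## 4. Three Quarks with Three or More Colors

### Two lemmas

The first lemma holds for any $F$. It uses the differentiation argument familiar from the Pell–Abel equation and the Mason–Stothers theorem [8].

**Lemma 1.** *Let $P$ satisfy $Y_0=H_0^2Q_0$ and (3.3). If $H^2$ divides $Y$ and $H$ is coprime to $B$, then $H$ divides*

$$Z=BC_0^2(B-B_0)-E^2Q_0,\qquad E=(x+m)B'-FB . \tag{4.1}$$

*Proof.* Put $W=2P'B-PB'$. Since $Y'B-YB'=PW$ and $H$ is coprime to $P$, $H$ divides $W$. By (3.3), $BH_0C_0=(x+m)W+PE$. Square this, multiply by $Q_0$, and reduce modulo $H$. Using $P^2\equiv4B$ and $Y_0\equiv4(B-B_0)$ gives $BZ\equiv0$. ∎

The lemma also holds for $m=0$ and for any $\Lambda$. Coprimality is automatic for distinct masses, because a simple root of $B$ cannot be a multiple root of $Y$.

Now let $F=3$ and $N\ge3$, and consider a three step hierarchy. We pass to subsequences freely. By Hurwitz's theorem:

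- Every nonzero rescaled limit of $Y$ has at most two roots of odd order.
- Every nonzero limit of a multiple of $B(Lx)$ has at most one nonzero root, counted with multiplicity, because the masses have different orders of magnitude.

**Lemma 2.** *If $|L|\ge1$ and the coefficients of $P(Lx)/L^N$ are bounded, then so are those of $B(Lx)/L^{2N}$.*

*Proof.* Otherwise there is a scale $L'\gg|L|$ at which the largest coefficient of $B(L'x)/L'^{2N}$ has modulus one. At that scale $Y$ tends to $x^{2N}-4b$, with $b\neq0$ and $\deg b\le2$.

If $b$ is a monomial, there are at least $2N-2$ simple roots. Otherwise $b=x^i(c+c'x)$ with $i\le1$ and $cc'\neq0$. The trinomial $x^{2N-i}-4c'x-4c$ has at most one multiple root, and that root is double. So there are at least $2N-3\ge3$ simple roots. Both cases are impossible. ∎

The case $S=0$ does not occur here. It would make $w$ and $\bar w$ polynomials in $x$, forcing $N=3$ and $P=(x+m)^3+1$, which has an $x^2$ term. So (3.1) applies, and by exchanging $\alpha$ and $\beta$ we may take $r=0$ or $1$. With $n=N-r$ and $f=3-2r$,

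$$w=(x+m)^r\zeta^{n-f}(\zeta+\alpha)^f,\qquad\alpha^n\beta^{n-f}=1,\qquad Nm=(n-f)\alpha+n\beta . \tag{4.2}$$

We also need the three color factorization in components. The identity

$$(x^3-ux-v)^2-4(e_0x^3+e_1x^2+e_2x+e_3)=(x^2+px+q)^2(x^2-2px+s)$$

is equivalent to

$$s+2q=3p^2-2u,\qquad p(s-q-p^2)=-v-2e_0,\qquad q^2s=v^2-4e_3, \tag{4.3}$$

$$4e_1=u^2-3p^4+2up^2+4uq+3q^2,\qquad 2e_2=uv-pq(s-q). \tag{4.4}$$

### Bounded $m$

By (4.2), $P$ is bounded, so Lemma 2 bounds the masses. Thus $m,m_b,m_c\to0$ and $m_a\to\mu$ for some finite $\mu$. Also $P\to x^r\tilde P$, where $\tilde P$ is the massless point (3.1) with $n$ colors, $f$ flavors and $r=0$.

Rescale $x$ so that in the limit $\alpha=n$ and $\beta=f-n$. The factor multiplying $4B$ in (1.1) becomes $\lambda=n^n(f-n)^{n-f}$. With $k=2N-3$,

$$Q_0=x^2-2fx+k^2,\qquad C_0=k(x-f),\qquad\tilde P(0)=(n-f)^{n-f}k^f\ne0 .$$

For $n=f=3$ these formulas and (3.3) hold by continuity, with $0^0=1$ and $\tilde P=x^3+27$.

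**The case $\mu=0$ is impossible.** Here $(B-B_0)/m_a\to x^2$ and $E=O(m_a)$, so $Z/m_a\to x^5C_0^2$. The roots of the limiting $H$ therefore lie in $\{0,f\}$. If $n>f$, then $Q_0$ has distinct roots, so $H=H_0$ in the limit. But the roots of $H_0$ sum to $-f$. If $n=f=3$, then $H^2Q=(x^3-27)^2$, and $H$ has two distinct nonzero roots. Both are contradictions.

**The case $\mu\ne0$, $n\ge3$ is impossible.** In the limit,

$$\tilde Y\equiv\tilde P^2-4\lambda x^{f-1}(x+\mu)=H^2Q,\qquad\deg H=n-1 .$$

Apply Lemma 1 with $n$ colors and $f$ flavors. It gives $Z=\mu x^{2f-2}V$, and $H(0)\ne0$ if $f=3$. Hence $H$ divides the cubic

$$V=k^2(x+\mu)(x-f)^2-\mu(x^2-2fx+k^2). \tag{4.5}$$

So $n\le4$, and four pairs $(n,f)$ remain.

- **$(3,3)$.** Here $V=(x-3)^2(9x+8\mu)$, while $\tilde Y(3)\ne0$. This forces $\deg H\le1$.

- **$(4,1)$.** Here $\tilde P=x^4+42x^2+56x+189$ and $\lambda=-6912$. Since $H=V/49$, we have $H(0)=0$. But $\tilde Y'(0)=48816\ne0$.

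- **$(3,1)$.** Here $\tilde P=x^3+15x+20$, $\lambda=108$, and
$$\tilde Y'=6(x^2+x+4)(x^3-x^2+17x+7).$$
The quadratic factor is $H_0$, at whose roots $\tilde Y=-432\mu\neq0$. So $H$ divides the cubic factor, and $H(0)\ne0$. Then $H=V/25x$, which has the form $x^2+hx-3-2h$. Divisibility requires both $h^2+3h+20=0$ and $2h^2+5h-4=0$. The first equation has nonreal roots and the second has real roots.

- **$(4,3)$.** Here $\tilde P=x^4+10x^2+40x+125$ and $H=V/25$. Appendix A excludes this case.

**The strong coupling solutions.** Only $N=3$, $r=1$, $\mu\ne0$ is left. Return to $\Lambda=1$. Then $P=(x+m)(x^2-mx+c)$, where $c\to3\beta^2$ and $\beta^3=\frac14$ in the limit. In (4.3) we have $u=m^2-c$, $v=-mc$, $e_0=1$ and $e_3=m^3$.

In the limit $p\ne0$, $q^2s=0$ and $e_2=0$, which force $q=0$. Put $q=m\hat q$. Then (4.3) becomes

$$3mp\hat q=2p^3-2up+v+2,\qquad \hat q^2s=c^2-4m,\qquad s=3p^2-2u-2m\hat q . \tag{4.6}$$

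In the limit, $p=\beta\omega$ with $(\omega+1)(\omega^2-\omega+4)=0$, and $s=3\beta^2(\omega^2+2)\ne0$. Put $\eta=sp^2/c^2=\omega^2(\omega^2+2)/3$. Eq. (4.4) gives

$$4e_1\to c^2(1-\eta),\qquad 2e_2/m\to c^2(1\mp\sqrt\eta).$$

The root $\omega=-1$ has $\eta=1$ and hence $\mu=0$, which is excluded. The other two roots give $\eta=(4-5\omega)/3$, the two solutions of $3\eta^2-3\eta+32=0$. For them $m_a\simeq e_1$ and

$$\frac{m_b}{m}\simeq\frac{e_2}{me_1}\to\frac2{1\pm\sqrt\eta}.$$

This is (1.4).

Conversely, at $m=0$ the Jacobian of (4.6) with respect to $(p,\hat q)$ is triangular with nonzero diagonal. By the implicit function theorem, all four solutions extend to small $m\neq0$. Eq. (4.4) then defines masses of orders $1$, $m$ and $m^2$.

### Large $m$

By (4.2), one of $\alpha,\beta$ tends to infinity and dominates the other. So either (3.4) or (3.5) holds.

**The limit (3.4) is impossible.** By Lemma 2, $\epsilon=R/m_c$ has a finite limit $c$. Then $B(Rx)/m^3\to1+cx$ and $(B-B_0)(Rx)/\epsilon m^3\to x$. Substitution in (4.1) gives

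$$Z(Rx)/\epsilon m^8\to4N^2x(1+cx)-c(x^2-4).$$

The limiting $H$ divides this nonzero polynomial. So $N=3$ and $c\ne0$, with $p\ne0$ and $q=4/35$.

Now use (4.3) with $u=3$, $v=e_0=0$ and $e_3=1$. The first two equations give $2s=5q+6>0$. The third gives $q^2s=-4$, a contradiction.

In the limit (3.5), Lemma 2 gives $B(mx)/m^{2N}\to b=x(c+c'x)$.

**The case $b=0$ is impossible.** Here $Y$ tends to $P_j^2$. In units of $m$, both roots of $Q$ therefore approach the same root $x_0$ of $P_j$.

Near the other root $x_1$, the function $\sqrt Q$ is holomorphic. For a suitable sign, $(P+H\sqrt Q)/2m^N\to P_j$ there. The zeros of $P+H\sqrt Q$ are zeros of $B$, and only $m_b$ can be of order $m$. Hence $x_1$ is a simple root, $-m_b/m\to x_1$, and $x_0$ has multiplicity $N-1$.

Define $L$ by $L^{2N-2}=m_a$. Since $b=0$, we have $L/m\to0$. Put $X=-m$ if $x_0=-1$, and $X=T$ otherwise. In the latter case $j=1$, and (4.2) gives $S^{N-1}\asymp m$, so $S/L^2\to0$.

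In both cases (3.1) gives, on each fixed circle about $x=0$,

$$w(X+Lx)\simeq m(x_0-x_1)(Lx)^{N-1},\qquad \bar w/w=B_0/w^2=O(m/m_a)\to0 .$$

Also $B(X+Lx)\simeq m^2m_a\,x_0(x_0-x_1)$. Therefore

$$Y(X+Lx)/m^2m_a\to(x_0-x_1)^2x^{2N-2}-4x_0(x_0-x_1).$$

The limit has $2N-2\ge4$ simple roots, which is impossible.

**The case $b\ne0$, $N\ge4$ is impossible.** A multiple root of $P_j^2-4b$ is not a zero of $P_jb$, since $P_j(0)\ne0$ and any nonzero root of $b$ is simple. So $H$ divides the numerator of $2P_j'/P_j-b'/b$.

This function has at most four poles, all simple, so its numerator has degree at most three. This excludes $N\ge5$. For $N=4$ it forces $b\propto x(x+\mu)$ with $\mu\ne0$, and $H$ must be proportional to the numerator. Appendix A excludes this case, completing the proof of Theorem 3(iii).

**The weak coupling solutions.** Let $N=3$. Measure $x$ in units of $\sigma$, where $\sigma=m$ for $j=2$ and $\sigma=-m/2$ for $j=1$. In both cases $P\to x^3-3x-2$ and $e_0,e_3\to0$. Eliminating $q$ and $s$ from (4.3) gives $q=2(p^3-3p+1)/3p$ and

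$$0=(p^3-3p+1)^2(5p^3-6p-4)-27p^3=(p+1)^3(p-2)\,g(p). \tag{4.7}$$

Eq. (4.4) becomes

$$e_1=-\frac{(p+1)^3(p-2)(5p^2-5p+2)}{12p^2},\qquad e_2=-\frac{(p+1)^3(p-2)(p^2-p+1)}{3p}. \tag{4.8}$$

So $b\ne0$ requires $g(p)=0$.

At every root of $g$, both $e_1$ and $e_2$ are nonzero. Indeed $g(0)=2$ and $g(-1)=g(2)=54$. Modulo either quadratic in (4.8), $g$ is a nonzero multiple of $2p-1$, and neither quadratic vanishes at $p=\frac12$. Thus $m_b/\sigma\to e_2/e_1=\theta$, which gives (1.5).

Conversely, at large finite $m$ the same elimination gives a polynomial of degree nine whose coefficients tend to those of (4.7). Every root of $g$ is therefore a limit of exact solutions, for both values of $j$. Before rescaling these solutions have $e_1\asymp m^4$, $e_2\asymp m^5$ and $e_3=m^3$. The masses are of orders $m^4$, $m$ and $m^{-2}$. This completes the proof of Theorem 3(ii). ∎

## 5. Discussion

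The two versions of the constraint of [3] behave very differently. Keeping a reference point singular places no restriction on ratios of positive masses, for any number of colors in the range of Theorem 1. Keeping it maximal is the version relevant to $\mathcal N=1$, and for three quarks it singles out three colors. Two colors allow any large hierarchy. Four or more allow no three step hierarchy. Three colors force the two steps $m_a/m_b$ and $m_b/m_c$ to be of the same order.

The strong coupling limits (1.4) have $|\kappa|\approx0.43$ and $4.3$. The real root $p\approx-2.157$ of $g$ gives $\kappa\approx-6.5$ and $0.82$. The top, charm and up ratio $1:7\times10^{-3}:3\times10^{-5}$ used in [3] has $\kappa\approx1.6$, which is of the same order. Geometric patterns are usually obtained from powers of a small symmetry breaking parameter [9]. Here the pattern follows from the factorization of the curve.

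This comparison is not a derivation of the observed masses. As in [3], the constraint is imposed rather than derived, and the masses are bare masses. In Theorems 2 and 3(ii) they are complex, and the hierarchy concerns their moduli. We have not classified hierarchies with more than three flavors, nor treated $F=2N-1$ for $N>2$.

## Appendix A. The Remaining Four Color Cases

Let $P=x^4-ux^2-vx+P(0)$ and $H=x^3+hx^2+h_2x+h_3$. In each remaining case $H^2Q-P^2$ has degree at most three and vanishes at $x=0$.

The coefficients of $x^7$ and $x^6$ give $Q=x^2-2hx+3h^2-2h_2-2u$. Those of $x^5$ and $x^0$ then give

$$h(2h^2-3h_2-2u)+h_3+v=0, \tag{A.1}$$

$$h_3^2\,(3h^2-2h_2-2u)=P(0)^2 . \tag{A.2}$$

For large $m$, $H$ is the monic numerator of $2P'/P-1/x-1/(x+\mu)$. The polynomials $P_1$ and $P_3$ differ by a rescaling of $x$, so only $P_2$ and $P_3$ need be checked. For bounded $m$, $H=V/25$ from (4.5). Eliminating $\mu$ in favor of $h$ gives Table I.

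| $P$ | $h_2$ | $h_3$ | Eq. (A.1) | Eq. (A.2) |
|---|---|---|---|---|
| $(x^2-1)^2$ | $1/3$ | $h/7$ | $h(7h^2-17)=0$ | $h^2(9h^2-14)=147$ |
| $(x+1)^3(x-3)$ | $-3-2h$ | $3(h+2)/7$ | $7h^3+21h^2-9h+31=0$ | $(h+2)^2(3h^2+4h-6)=49$ |
| $x^4+10x^2+40x+125$ | $-27-6h$ | $25(h+6)/3$ | $3h^3+27h^2+164h+15=0$ | $(h+6)^2(3h^2+12h+74)=225$ |

*Table I. The two conditions on $h$ in each remaining case.*

In the first row, neither $h=0$ nor $h^2=17/7$ satisfies (A.2).

The other two cubics are irreducible over $\mathbb Q$. The first becomes $7z^3-30z+54$ under $h=z-1$, and Eisenstein's criterion applies at $2$. The second is irreducible modulo $2$. If either shared a root with the quartic in its row, it would divide that quartic in $\mathbb Z[h]$, by Gauss's lemma. The quartics have constant terms $-73$ and $2439$, which are not divisible by $31$ and $15$, respectively. So no row has a solution.
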